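# A short proof of Wong's rank formula for fibred surfaces, with consequences for fibre powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong proved that Tate's conjecture for a fibred surface over a number field implies Nagao's formula for the Mordell–Weil rank of its Jacobian. We give a short proof that uses neither Raynaud's theorem, nor the intersection form on the fibres, nor Artin $L$-functions. We then treat Wong's results on Néron–Severi groups of fibre powers. His recursive formula holds without Tate's conjecture, Tate's conjecture for the modular fibre powers needs no Selberg trace formula, and his proposed basis for a fibre square has to be enlarged.

## 1. Introduction

### Notation

Let $k$ be a number field and $G=\mathrm{Gal}(\bar k/k)$. A bar denotes base change to $\bar k$. For a prime $\mathfrak p$ of $k$ put $q=N\mathfrak p$, and write $\#Y$ for the number of $\mathbf F_{\mathfrak p}$-points of the reduction of $Y$. As in [W], finitely many primes are omitted from all sums and Euler products. Implied constants do not depend on $\mathfrak p$.

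For a smooth projective variety $X/k$, let $\rho(X)$ be the rank of its Néron–Severi group $\mathrm{NS}(X)$ over $k$. Let $L_2(X,s)$ be the $L$-function of $H^2(\bar X,\mathbf Q_\ell)$. *Tate's conjecture* for $X$ says:

- **(T1)** $H^2(\bar X,\mathbf Q_\ell(1))^G=\mathrm{NS}(X)\otimes\mathbf Q_\ell$.
- **(T2)** $L_2(X,s)$ is meromorphic on $\mathbf C$, with a pole of order $\rho(X)$ at $s=2$.

The *mean* of a bounded function $u$ on the primes is
$$\mu(u)=\operatorname*{res}_{s=1}\sum_{\mathfrak p}u(\mathfrak p)\frac{\log q}{q^{s}}.$$
Writing $\mu(u)=c$ includes the assertion that the series continues meromorphically to a neighbourhood of $s=1$, with at most a simple pole.

A *fibration* is a surjective morphism $\pi:X\to C$ of smooth projective geometrically connected varieties, where $C$ is a curve and the generic fibre $X_\eta$ is geometrically connected. Put $K=k(C)$. The fibration has *zero Chow trace* if every $K$-homomorphism from an abelian variety defined over $k$ to the Picard variety of $X_\eta$ is zero.

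For a fibred surface $S\to C$ and $t\in C(\mathbf F_{\mathfrak p})$, put
$$a_{\mathfrak p}(S_t)=1+qm-\#S_t,$$
where $m$ is the number of geometric irreducible components of $S_t$ that are defined over $\mathbf F_{\mathfrak p}$. This is the usual Frobenius trace [HP, Lemme 3.2].

### The main theorem

**Theorem A.** *Let $S\to C$ be a fibred surface over $k$ with zero Chow trace, and let $J$ be the Jacobian of $S_\eta$. Suppose $L_2(S,s)$ continues meromorphically to $s=2$, with a pole of order $e$ there. Then*
$$\operatorname*{res}_{s=1}\sum_{\mathfrak p}\frac{-\log q}{q^{s+1}}\sum_{t\in C(\mathbf F_{\mathfrak p})}a_{\mathfrak p}(S_t)=\operatorname{rank}J(K)+e-\rho(S).$$
*In particular, under Tate's conjecture for $S$ the residue is $\operatorname{rank}J(K)$.*

This contains Theorem 1 of [W], without its hypothesis on the multiplicities of the fibres. Theorem numbers in [W] refer to the April 2001 arXiv version.

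### Previous work

Rosen and Silverman [RS] proved the elliptic case, and Wong extended it to higher genus. Hindry and Pacheco [HP] removed the hypotheses on multiplicities and on the Chow trace. Wazir [Wa] and Hindry–Pacheco–Wazir [HPW] treated higher dimensions.

All these proofs pass through the *trivial lattice*. For a surface, this is the Galois submodule of $\mathrm{NS}(\bar S)$ spanned by a multisection and the fibre components.

### What is new

The statement of Theorem A is known, and our contribution is a simpler proof. We never introduce the trivial lattice. We count components over $k$, and obtain all the geometry from one elementary exact sequence.

| Step | In [W] and [HP] | Here |
|---|---|---|
| Comparing $H^1(S)$ and $H^1(C)$ | Raynaud's sequence, quoted in [W] and proved in [HP] using the intersection form on fibres | A divisible subgroup of a finitely generated group is zero |
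| Computing $\rho(S)$ | Shioda–Tate decomposition of Galois modules | A rank count over $k$ |
| Singular fibres | Exact counts, matched with Frobenius traces on the trivial lattice | The number of components over $k$ |
| Analysis | Artin $L$-functions | The pole of a Dedekind zeta function |

The complete proof is in §§2–3. Its other inputs are basic properties of Picard varieties and the Weil conjectures, which the earlier proofs also use. A remark in §3 recovers the formula of [HP] for arbitrary Chow trace.

Several ideas are borrowed. Counting points in two ways is from [RS]. Rough counts on the singular fibres appear in [Wa, HPW]. The use of divisibility against finite generation in Picard sequences follows Kahn [K], who derives Shioda–Tate formulas in this way. That deleting a prime divisor changes both a rank and an order of pole by one goes back to Tate [T].

Sections 4 and 5 are not needed for Theorem A. They treat the other results announced in the abstract of [W]:

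- Theorem B gives a basis of the Néron–Severi group of a fibre square. It proves Wong's Theorem 3, and shows that **his Theorem 5(ii) is false as stated**.
- Theorem C proves his Theorem 2 without assuming Tate's conjecture.
- Theorem D proves his Theorem 5(i) and extends Tate's conjecture to all fibre powers. Since $X_0(M)$ has no universal elliptic curve, his statement needs an interpretation, which is given in §5.

We do not use or reprove his Theorems 4 and 6 on moments.

## 2. Two lemmas

Let $\pi:X\to C$ be a fibration and $F$ the class of a fibre. For a closed point $t\in C$, let $m_t$ be the number of irreducible components of the $k$-scheme $X_t$. Put
$$V=\{\text{divisors on $X$ supported in fibres}\}/\pi^*\mathrm{Div}\,C.$$
Almost all fibres are smooth and connected, so $V$ is finitely generated, of rank $\sum_t(m_t-1)$.

We use the standard descent fact that $\mathrm{Pic}(Y)_{\mathbf Q}$ is the Galois-invariant part of the geometric Picard group tensored with $\mathbf Q$. This holds for every projective geometrically integral $Y$ in characteristic zero, by norms and Hilbert's Theorem 90.

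**Lemma 1.** *Let $\pi$ be a fibration with zero Chow trace, over any field $k$ of characteristic zero. Then $H^1(\bar X,\mathbf Q_\ell)\cong H^1(\bar C,\mathbf Q_\ell)$ as $G$-modules, and there is an exact sequence*
$$0\to V_{\mathbf Q}\to \mathrm{NS}(X)_{\mathbf Q}/\mathbf QF\to \mathrm{Pic}(X_\eta)_{\mathbf Q}\to0. \tag{1}$$

*Proof.* We first check that
$$0\to V\to \mathrm{Pic}\,X/\pi^*\mathrm{Pic}\,C\to \mathrm{Pic}\,X_\eta\to0 \tag{2}$$
is exact. A divisor on $X_\eta$ extends to $X$ by taking its closure. If $D$ restricts to $\operatorname{div}h$ on $X_\eta$, then $D-\operatorname{div}h$ is supported in fibres. Finally, suppose $D=\pi^*D'+\operatorname{div}h$ is supported in fibres. Then $h$ has no zeros or poles on $X_\eta$, so $h\in K^\times$ and $D\in\pi^*\mathrm{Div}\,C$. The case $D=0$ also shows that $\pi^*$ is injective on $\mathrm{Pic}\,C$.

Now use (2) over $\bar k$. Restriction to the generic fibre comes from a homomorphism $\mathrm{Pic}^0_{X/k}\times_kK\to\mathrm{Pic}^0_{X_\eta/K}$, which is zero by hypothesis. So the image of $\mathrm{Pic}^0\bar X$ in the middle term lies in the left term. This image is a divisible subgroup of a finitely generated group, hence zero.

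Thus every class in $\mathrm{Pic}^0\bar X$ has the form $\pi^*D$. Restricting to a curve that dominates $\bar C$ gives $\deg D=0$. Therefore
$$\pi^*:\mathrm{Pic}^0\bar C\xrightarrow{\ \sim\ }\mathrm{Pic}^0\bar X.$$
Taking Tate modules gives the statement on $H^1$. Taking invariants shows that the kernel of $\mathrm{Pic}(X)_{\mathbf Q}\to\mathrm{NS}(X)_{\mathbf Q}$ is $\pi^*\mathrm{Pic}^0(C)_{\mathbf Q}$. Hence (2) tensored with $\mathbf Q$ is (1). ∎

The mean is linear and vanishes on functions that are $O(q^{-1/2})$. Consider an Euler product
$$L(s)=\prod_{\mathfrak p}\prod_{i=1}^d(1-\alpha_{\mathfrak p,i}q^{-s})^{-1},\qquad |\alpha_{\mathfrak p,i}|=1,$$
which is meromorphic at $s=1$. In $-L'/L$, the higher prime powers contribute a function holomorphic for $\operatorname{Re}s>1/2$. Hence
$$\mu\Big(\sum_i\alpha_{\mathfrak p,i}\Big)=-\operatorname*{ord}_{s=1}L(s). \tag{3}$$

**Lemma 2.** *If $Y$ is a $k$-scheme of finite type and pure dimension $d$, then $\mu(\#Y/q^d)$ is the number of irreducible components of $Y$.*

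*Proof.* Deleting a closed subset of smaller dimension changes $\#Y$ by $O(q^{d-1})$. So we may assume $Y$ is smooth and irreducible. It is then geometrically irreducible over its field of constants $k'$.

Let $n(\mathfrak p)$ be the number of primes of $k'$ of degree one over $\mathfrak p$. The Lang–Weil estimate [LW] gives
$$\#Y/q^d=n(\mathfrak p)+O(q^{-1/2}).$$
By (3), $\mu(n)=1$, because $\zeta_{k'}$ has a simple pole at $s=1$. ∎

Theorem A needs only $d\le1$, where the estimate is Weil's bound for curves.

## 3. Proof of Theorem A

Let $\Sigma\subset C$ be the finite set of closed points with singular fibre. Put $U=C\setminus\Sigma$ and $Z=\pi^{-1}(\Sigma)$. Since $\mathrm{Pic}\,S_\eta$ has rank $1+\operatorname{rank}J(K)$, sequence (1) gives
$$\rho(S)=\operatorname{rank}J(K)+2+\sum_{t\in\Sigma}(m_t-1). \tag{4}$$

The singular fibres modulo $\mathfrak p$ are reductions of finitely many fixed curves. By Weil's bound their terms $a_{\mathfrak p}(S_t)$ add up to $O(\sqrt q)$. So we may sum over $U(\mathbf F_{\mathfrak p})$ without changing the residue.

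Let $\tau_i$ be the trace of Frobenius on $H^i(\bar S,\mathbf Q_\ell)$. Poincaré duality gives $\tau_3=q\tau_1$. By the Lefschetz formula and Lemma 1,
$$\#S=1+q^2-(1+q)\tau_1+\tau_2,\qquad \#C=1+q-\tau_1.$$
Thus $\#S-(1+q)\#C=\tau_2-2q$. For $t\in U(\mathbf F_{\mathfrak p})$ we have $-a_{\mathfrak p}(S_t)=\#S_t-(1+q)$. Summing over these $t$,
$$-\frac1q\sum_{t\in U(\mathbf F_{\mathfrak p})}a_{\mathfrak p}(S_t)=\frac{\tau_2}{q}-2-\frac{\#Z}{q}+\Big(1+\frac1q\Big)\#\Sigma .$$

The Frobenius eigenvalues on $H^2$ have absolute value $q$ [D2], so (3) applied to $L_2(S,s+1)$ gives $\mu(\tau_2/q)=e$. Apply Lemma 2 to $\operatorname{Spec}k$, $Z$ and $\Sigma$. The mean of the right side is
$$e-2-\sum_{t\in\Sigma}(m_t-1).$$
By (4), this equals $\operatorname{rank}J(K)+e-\rho(S)$. ∎

**Remark (arbitrary Chow trace).** Let $B/k$ be the Chow trace of $J$. In characteristic zero, $B_K$ embeds in $J$. Restriction to $S_\eta$ factors through a homomorphism $\beta:\mathrm{Pic}^0_{S/k}\to B$.

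The divisibility argument of Lemma 1 shows that the identity component of $\ker\beta$ is $\pi^*\mathrm{Pic}^0_{C/k}$. The group $B(\bar k)/\operatorname{im}\beta$ is divisible. By (2) and Tsen's theorem it is a subquotient of the finitely generated group $\mathrm{NS}(\bar S)$, so it is zero, as in [K].

Hence $\mathrm{Pic}^0_{S/k}$ is isogenous to $\mathrm{Pic}^0_{C/k}\times B$. In (4), $J(K)$ is now replaced by $J(K)/B(k)$, and $\tau_1$ gains the Frobenius trace $a_{\mathfrak p}(B)$. The same computation gives the formula of [HP]:
$$\mu\Big(a_{\mathfrak p}(B)-\frac1q\sum_ta_{\mathfrak p}(S_t)\Big)=\operatorname{rank}\big(J(K)/B(k)\big)+e-\rho(S).$$

## 4. Divisors on fibre powers

Let $f:E\to C$ be a relatively minimal semistable elliptic surface over $k$, with zero section $O$. We assume the $j$-invariant is nonconstant, as [W] does tacitly. Define $\Sigma$ and $U$ as above. Since $\Sigma$ is nonempty, $U$ is affine. Put $\mathcal F=R^1f_*\mathbf Q_\ell|_U$. It is classical that its geometric monodromy is open in $\mathrm{SL}_2(\mathbf Z_\ell)$.

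Let $X_n$ be a projective resolution of the $n$-th fibre power $E^{(n)}$ that is an isomorphism above $U$, for example Deligne's [D1]. We take $X_0=C$, $X_1=E$, and $X_2$ the blow-up of the double points of $E^{(2)}$. Let $b_n$ be the number of exceptional prime divisors over $k$, and let $p_i:X_n\to E$ be the projections.

Let $s_1,\dots,s_r$ be sections forming a basis of $E_\eta(K)_{\mathbf Q}$. The fibration $X_n\to C$ has zero Chow trace, and $\mathrm{End}(E_\eta)=\mathbf Z$. By the theorem of the cube and the description of divisorial correspondences by endomorphisms, $\mathrm{Pic}(E_\eta^n)_{\mathbf Q}$ has the basis
$$p_i^*O,\qquad p_i^*s_a,\qquad \Delta_{ij}=\{x_i=x_j\}\quad(i<j). \tag{5}$$

Call a $k$-irreducible fibre component of $E$ *non-identity* if it does not meet $O$. *Wong's list* of divisors on $X_2$ consists of $F$, the divisors (5), the exceptional divisors, and $p_1^*A$, $p_2^*A$ for all non-identity components $A$.

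**Theorem B.** *Add to Wong's list the strict transforms of the $k$-irreducible components of $A\times_CA'$, for all ordered pairs $(A,A')$ of non-identity components of the same fibre, including $A=A'$. The result is a basis of $\mathrm{NS}(X_2)_{\mathbf Q}$.*

*In particular, Wong's list is always independent. It is a basis if and only if all fibres of $f$ are irreducible.*

*Proof.* By (1) and (5), it suffices to show that the members supported in fibres, other than $F$, form a basis of $V_{\mathbf Q}$.

Fix $t\in\Sigma$. Let $P$ be the set of components of a geometric fibre of $E$ above $t$, and let $0\in P$ be the component meeting $O$. Modulo exceptional divisors, the $\mathbf Q$-divisors on $X_2$ supported above $t$ are the $\mathrm{Gal}(\bar k/k(t))$-invariant functions $P\times P\to\mathbf Q$. Each such function can be written uniquely as
$$c+\alpha(x)+\beta(y)+\gamma(x,y),$$
where $\alpha,\beta,\gamma$ are invariant and vanish whenever an argument is $0$. The four terms correspond to the whole fibre, the $p_1^*A$, the $p_2^*A$, and the added divisors. ∎

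Over $\bar k$, such component counts are known for rational elliptic surfaces from Schoen [Sc]. As a check, take the surface of $\Gamma_1(5)$, with fibres $I_5,I_5,I_1,I_1$. Over $\bar k$ our basis has $52$ non-exceptional members, in agreement with the value $h^{1,1}=52$ for a small resolution in [SY, §4]. Wong's list has $20$.

**Theorem C.** *For every $n\ge2$, unconditionally,*
$$\mu\Big(q^{-n}\sum_{t\in C(\mathbf F_{\mathfrak p})}(q+1-\#E_t)^n\Big)=\sum_{j=0}^n(-1)^j\binom nj\big(\rho(X_j)-b_j\big).$$

After a change of sign this is Wong's Theorem 2, with the convention $a_{\mathfrak p}(E_t)=q+1-\#E_t$ that his proof uses for all fibres.

*Proof.* Let $Z_j\subset E^{(j)}$ be the preimage of $\Sigma$, and let $z_j$ be its number of irreducible components. By (1) and (5),
$$\rho(X_j)-b_j=z_j+\Big[1-z_0+j(r+1)+\binom j2\Big].$$
Put $\delta=1$ if $n=2$ and $\delta=0$ if $n>2$. The bracket is a quadratic polynomial in $j$ with second difference $1$. So the right side of the theorem is
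$$\delta+\sum_j(-1)^j\binom njz_j.$$

On the left side, the singular fibres contribute
$$\sum_{t\in\Sigma(\mathbf F_{\mathfrak p})}\Big(1-\frac{\#E_t}q\Big)^n+O(q^{-1})=\sum_j(-1)^j\binom nj\frac{\#Z_j}{q^j}+O(q^{-1}).$$
By Lemma 2, this has mean $\sum_j(-1)^j\binom njz_j$.

It remains to show that the smooth fibres contribute $\delta+O(q^{-1/2})$. For $n>2$ this follows from Hasse's bound. For $n=2$ it is the standard second-moment estimate (compare [M]). Indeed,
$$a_{\mathfrak p}(E_t)^2=q+\operatorname{tr}(\mathrm{Frob}_t\mid\mathrm{Sym}^2\mathcal F).$$
Modulo almost every $\mathfrak p$, the sheaf $\mathrm{Sym}^2\mathcal F$ is tame, geometrically irreducible of rank $3$, and pure of weight $2$. So its only compactly supported cohomology is $H^1_c$. This has bounded dimension, and weights at most $3$ by [D3, Théorème 3.3.1]. The traces on $\mathrm{Sym}^2\mathcal F$ therefore sum to $O(q^{3/2})$. ∎

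On a split fibre of type $I_m$ we have $q+1-\#E_t=1-(m-1)q$. Wong's Theorem 4 uses instead the convention $|a_{\mathfrak p}|\le1$ on singular fibres. Combining the two conventions loses exactly the added divisors of Theorem B.

## 5. Tate's conjecture for fibre powers

For $N\ge3$, let $X(N)/\mathbf Q$ be the compactified moduli scheme of elliptic curves with a basis of the $N$-torsion. Say that $E\to C$ over $\mathbf Q$ is of *congruence type* if its generic fibre pulls back to the universal elliptic curve along some finite $\mathbf Q$-morphism $X(N)\to C$.

Wong's Theorem 5 concerns "the" elliptic modular surface over $X_0(M)$, which he takes to be semistable. Since $-1\in\Gamma_0(M)$, there is no universal elliptic curve over $X_0(M)$. We read his statement as applying to every semistable surface of congruence type over $X_0(M)$ with the natural $j$-map. We make no unconditional claim about Tate's conjecture for other twists. His argument also relies on congruence modular forms.

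For example, divide the universal curve over $X_1(11)$ by the diamond operators $\langle d\rangle$ with $d$ a square modulo $11$. The cover $X_1(11)\to X_0(11)$ is étale, so we obtain a semistable surface over $X_0(11)$, with fibres $I_1$ and $I_{11}$.

In general $j$ has a pole of order $M$ at the cusp $0$ of $X_0(M)$, so a semistable surface has a fibre $I_M$ there. For $M>1$, Theorem B therefore shows that Wong's list is not a basis. Theorem B is the corrected form of his Theorem 5(ii).

**Theorem D.** *Let $E\to C$ be as in §4.*

*(a) Tate's conjecture for $E$ implies Tate's conjecture for $X_n$, for all $n\ge1$.*

*(b) If $k=\mathbf Q$ and $E$ is of congruence type, then Tate's conjecture holds for all these $X_n$. For $n=1,2$, the function $L_2(X_n,s)$ is holomorphic on $\mathbf C\setminus\{2\}$.*

For full level structure, (T1) is due to Gordon [G]. Wong suggested that a geometric proof should exist [W, §8]. Working over the affine curve $U$ avoids the analysis of the cohomology of the singular fibres that his suggestion calls for.

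*Proof of (a).* For a smooth variety $Y/k$, put
$$T(Y)=H^2(\bar Y,\mathbf Q_\ell(1))/\langle\text{divisor classes on }\bar Y\rangle.$$
If $Y$ is projective, the divisor classes have a $G$-stable orthogonal complement, by the Hodge index theorem. Also
$$L_2(Y,s+1)=L(\mathrm{NS}(\bar Y)_{\mathbf Q},s)\,L(T(Y),s). \tag{6}$$
The first factor is an Artin $L$-function, so it is meromorphic with a pole of order $\rho(Y)$ at $s=1$. Tate's conjecture for $Y$ is thus equivalent to the following:
$$T(Y)^G=0,\ \text{ and }L(T(Y),s)\text{ is meromorphic on $\mathbf C$ with order $0$ at }s=1. \tag{7}$$
It therefore suffices to prove that $T(X_n)\cong T(E)^n$.

By purity, restriction of $H^2$ to a dense open subset kills only combinations of divisor classes. Divisors on the open subset extend by closure. So restriction is injective on $T$. With $Y=E_U^{(n)}$, this gives $T(E)\subset T(E_U)$ and $T(X_n)\subset T(Y)$.

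Since $\bar U$ is an affine curve, the Leray spectral sequence of $g:Y\to U$ reduces to
$$0\to H^1(\bar U,\mathcal F)^n\to H^2(\bar Y,\mathbf Q_\ell)\to H^0(\bar U,R^2g_*\mathbf Q_\ell)\to0.$$
The left term comes from the $n$ projections. By the Künneth formula,
$$R^2g_*\mathbf Q_\ell=\mathbf Q_\ell(-1)^n\oplus\bigoplus_{i<j}\mathcal F\otimes\mathcal F.$$
By Schur's lemma, each $\mathcal F\otimes\mathcal F$ has one line of invariants. So the right term, after a Tate twist, is spanned by the classes of the $p_i^*O$ and the $\Delta_{ij}$. Hence
$$p=\sum_ip_i^*:T(E_U)^n\to T(Y)$$
is surjective.

Let $\iota_i:E_U\to Y$ be the $i$-th coordinate axis. The composite $p_j\iota_i$ is the identity if $i=j$. Otherwise it factors through $U$, and $H^2(\bar U,\mathbf Q_\ell)=0$. So $\iota=(\iota_i^*)_i$ is inverse to $p$.

Each $p_i$ extends to $X_n\to E$. Each $\iota_i$ extends to a map from $E$ to $X_n$ defined outside finitely many points, whose removal does not change $H^2$. Thus $p$ and $\iota$ carry the subspaces $T(E)^n$ and $T(X_n)$ into each other. This proves (a).

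*Proof of (b).* Let $u$ denote the inclusion of the locus of smooth fibres in the base curve. We use four classical facts about elliptic surfaces and modular forms.

1. The quotient of $H^2(\bar E,\mathbf Q_\ell(1))$ by the classes of $O$ and the fibre components is $H^1(\bar C,u_*\mathcal F)(1)$. This comes from the Leray spectral sequence of $f$; see [CZ].
2. The universal curve of level $N$ has only finitely many sections over $\bar{\mathbf Q}$ [Sh].
3. The composition factors of $H^1(\overline{X(N)},u_*\mathcal F)\otimes\bar{\mathbf Q}_\ell$ are irreducible two-dimensional representations attached to newforms of weight $3$ [D1, S, R].
4. For such a newform $h$, the function $L(h,s)$ is entire (Hecke), and $L(h,2)\ne0$ [JS].

By fact 2, $E$ has only finitely many sections over $\bar{\mathbf Q}$. Lemma 1 and fact 1 then give $T(E)=H^1(\bar C,u_*\mathcal F)(1)$. Pull-back embeds this in the corresponding group for $X(N)$, because the trace map is a left inverse up to the degree.

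By fact 3, $T(E)^G=0$ and $L(T(E),s)$ is a product of functions $L(h,s+1)$. By fact 4, this product is entire and nonzero at $s=1$. So (7) holds for $E$, and hence for every $X_n$.

For the last assertion, by (6) it remains to show that $L(\mathrm{NS}(\bar X_n)_{\mathbf Q},s)$ is holomorphic away from $s=1$ when $n=1,2$. By (1) and (5) over $\bar{\mathbf Q}$, this representation is the sum of trivial representations and the geometric $V_{\mathbf Q}$. The latter is a sum of representations induced from the groups $\mathrm{Gal}(\bar{\mathbf Q}/\mathbf Q(t))$, for $t\in\Sigma$.

Each of these groups acts on the dual graph of the fibre of $E$. That graph is a cycle and the vertex $0$ is fixed, so the action factors through a group of order at most $2$. The components of the fibre of $X_2$ are indexed by pairs of vertices and pairs of edges, so the same holds for them. The Artin $L$-function is therefore a product of Hecke $L$-functions of characters of order at most $2$. These are holomorphic away from $s=1$. ∎
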